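\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\G}{\widetilde{\Gamma}}
\newcommand{\mat}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A SHORT PROOF THAT BOUNDED CLUSTERING CHARACTERIZES ARITHMETIC FUCHSIAN GROUPS WITH CUSPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sarnak conjectured that a cofinite Fuchsian group is arithmetic as soon as the number of its traces in a unit interval is bounded. Geninska and Leuzinger confirmed this for groups with parabolic elements, and Hao later recast their proof in algebraic terms. We give a shorter, elementary proof. Two lemmas on arithmetic progressions show that the square of every lower left matrix entry is an integer, and this alone makes the group commensurable with the modular group, up to conjugation. We need no Y-pieces, no explicit construction of clusters and no arithmeticity criterion of Takeuchi.
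\end{abstract}

\section{Introduction}
\label{intro}

A \emph{Fuchsian group} $\Gamma$ is a discrete subgroup of $PSL(2,\R)$. It is \emph{cofinite} if its quotient $\Gamma\backslash\bbH$ of the hyperbolic plane has finite area. The lengths of the closed geodesics of this quotient are recorded by the \emph{trace set}
\[
\Tr(\Gamma):=\left\{\,|a+d| \;\middle|\; \pm\mat abcd\in\Gamma\,\right\}.
\]
A set $S\subseteq\R$ has the \emph{bounded clustering} or \emph{B-C property} if there is an integer $B$ such that
\begin{equation}\label{E:BC}
\#(S\cap[x,x+1])\le B\qquad\text{for all } x\in\R .
\end{equation}
(Restricting $x$ to integers defines the same property.) It has \emph{linear growth} if there is a constant $K>0$ such that
\begin{equation}\label{E:LG}
\#(S\cap[-X,X])\le KX\qquad\text{for all } X\ge 1 .
\end{equation}
Clearly \eqref{E:BC} implies \eqref{E:LG} with $K=3B$.

Luo and Sarnak \cite{LS} discovered that the trace sets of arithmetic Fuchsian groups have the B-C property. This led to the following conjecture.

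\begin{conjecture}[Sarnak \cite{Sa}]
Every cofinite Fuchsian group whose trace set has the B-C property is arithmetic.
\end{conjecture}

Schmutz \cite{Sc} conjectured that linear growth already suffices, and gave an argument for groups with cusps. Geninska and Leuzinger found that argument incomplete, and proved the theorem which is our subject.

\begin{theorem}[\cite{GL}]
\label{T:main}
A cofinite Fuchsian group $\Gamma$ containing a parabolic element is arithmetic if and only if $\Tr(\Gamma)$ has the B-C property.
\end{theorem}

The proof in \cite{GL} produces families of traces from Y-pieces and hyperbolic trigonometry. It excludes an irrational parameter by Schmutz's count of divisors, and a rational non-integer by building large clusters from a nested system of B\'ezout identities with size estimates. Takeuchi's criterion \cite{Ta} then gives arithmeticity.

The closest earlier work is Hao's proof in \cite{H1}, which also covers Kleinian groups. Hao replaces the Y-pieces by matrix identities, and shows by a divisor count with several cases that squares of group elements are rational. The nested B\'ezout construction and Takeuchi's criterion are both retained. In \cite{H2} Hao proves Schmutz's conjecture for groups with cusps, in a sharper form, using linear recurrences and estimates for primes in progressions. More recently Bogachev \cite{Bo} has characterized all lattices with uniformly separated traces, by means of theorems of Ratner, Shah and Margulis; his argument does not cover the B-C property. He also reports that solutions of the conjectures of Sarnak and Schmutz have been proposed in AI-assisted work with Kolpakov. We have not seen that work and make no use of it.

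Our proof of Theorem \ref{T:main} follows a single number, the square $z$ of a lower left matrix entry. The divergence of the harmonic series makes $z$ rational. A maximality argument makes it an integer. An invariant lattice of symmetric matrices then compares $\Gamma$ directly with $PSL(2,\Z)$.

Several ingredients are borrowed. The progressions of traces and the iteration $z\mapsto z^2$ are due to Schmutz \cite{Sc}, and appear in matrix form in \cite{H1}. Lemma \ref{L:rational} is a variant of Schmutz's divisor count. The idea that growing denominators create clusters comes from \cite{GL}, and passing from integral pairings to an invariant lattice is a classical device (compare \cite{Ta}). The main new point is Lemma \ref{L:denominators}. There we consider only clusters that repeat periodically, and such a cluster can be enlarged by one point without any control of sizes.

\medskip

Section \ref{defs} sets up the notation and lists the two standard facts that we quote. Section \ref{steps} contains the lemmas on progressions. Theorem \ref{T:main} is proved in Section \ref{SS:main}. Section \ref{SS:linear} is a supplement, not needed for that proof, which extends the argument to linear growth.

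\section{Notation and standard facts}
\label{defs}

\subsection{Traces and lower left entries}

Let $\G$ be the preimage of $\Gamma$ in $SL(2,\R)$. For $A=\mat abcd$ put $t(A):=a+d$ and $c(A):=c$. It is convenient to use the signed trace set
\[
S(\Gamma):=\{t(A)\mid A\in\G\}=\Tr(\Gamma)\cup-\Tr(\Gamma),
\]
which has the B-C property, or linear growth, exactly when $\Tr(\Gamma)$ does. We call $\Gamma$ \emph{normalized} if $\G$ contains
\[
P:=\mat1101 .
\]
Every Fuchsian group with a parabolic element has a normalized conjugate, and conjugation affects neither the trace set nor arithmeticity.

For $A,A'\in SL(2,\R)$ and $n\in\Z$, matrix multiplication gives
\begin{align}
t(P^nA)&=t(A)+n\,c(A),\label{E:t}\\
c(AP^nA')&=c(AA')+n\,c(A)\,c(A').\label{E:c}
\end{align}
Since $c(A^{-1})=-c(A)$, the matrix $W=AP^{-1}A^{-1}$ satisfies
\begin{equation}\label{E:W}
t(W)=2,\qquad c(W)=c(A)^2 .
\end{equation}
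Finally, conjugation by a translation $\mat1s01$ fixes $P$ and changes the first column $(a,c)$ of any matrix into $(a+sc,c)$. It therefore preserves all lower left entries, and it can be used to make $a=0$ in one given matrix with $c\ne0$.

\subsection{Arithmetic groups with parabolic elements}

Two groups are \emph{commensurable} if their intersection is of finite index in both. A Fuchsian group is \emph{arithmetic} if, up to conjugation, it is commensurable with the group of norm one units (modulo $\pm1$) of an order in a quaternion algebra over a totally real number field, split at exactly one real place. The order $M(2,\Z)$ in $M(2,\Q)$ gives $PSL(2,\Z)$. We quote the following textbook facts.

\begin{itemize}
\item[(F1)] An arithmetic Fuchsian group with a parabolic element has a conjugate that is commensurable with $PSL(2,\Z)$ (\cite{MR}, Section 8.2).
\item[(F2)] A cofinite Fuchsian group fixes no point of $\R\cup\{\infty\}$. It has finite index in every Fuchsian group containing it, the index being the ratio of the two areas (\cite{Ka}, Chapters 3 and 4).
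\end{itemize}
Fact (F1) is needed only for the implication due to Luo and Sarnak.

\section{Arithmetic progressions and their steps}
\label{steps}

We call a real number $d\neq0$ a \emph{step} of a set $S\subseteq\R$ if $S$ contains a progression $t+d\Z$ with $t\in\R$. By \eqref{E:t}, if $\Gamma$ is normalized, then
\begin{equation}\label{E:step}
\text{every non-zero } c(A),\ A\in\G, \text{ is a step of } S(\Gamma).
\end{equation}
The two lemmas of this section concern arbitrary sets of real numbers.

\begin{lemma}
\label{L:rational}
Let $S$ have linear growth, and let $\alpha,\beta\in\R$ with $\beta\ne0$. If every non-zero number $\alpha+n\beta$, $n\in\Z$, is a step of $S$, then $\alpha/\beta$ is rational.
\end{lemma}

\begin{proof}
Suppose that $\alpha/\beta$ is irrational. Then the numbers $d_n:=|\alpha+n\beta|$ are non-zero and $d_m/d_n$ is irrational for $m\ne n$. For each $n\ge1$ choose a progression in $S$ with step $d_n$. It has at least $2X/d_n-1$ points in $[-X,X]$, and any two of the chosen progressions share at most one point. So \eqref{E:LG} gives
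\[
\sum_{n=1}^N\left(\frac{2X}{d_n}-1\right)-\binom N2\le KX .
\]
Dividing by $X$ and letting $X\to\infty$, we get $\sum_{n=1}^N 2/d_n\le K$ for every $N$. As $d_n\le|\alpha|+n|\beta|$, this contradicts the divergence of the harmonic series.
\end{proof}

\begin{lemma}
\label{L:denominators}
If $S$ has the B-C property, then the denominators of the rational steps of $S$ are bounded.
\end{lemma}

\begin{proof}
Let $B$ be as in \eqref{E:BC}. A \emph{periodic cluster} is a pair $(F,L)$, where $F$ is a subset of some interval $[x,x+1]$, $L$ is a positive integer and $F+L\Z\subseteq S$. The pair $(\emptyset,1)$ is an example, and always $\#F\le B$. So we can fix a periodic cluster $(F,L)$, with $F\subseteq[x,x+1]$, for which $\#F$ is maximal.

Suppose that $S$ contains a progression $R=t+\frac pq\Z$, where $p,q$ are coprime positive integers and $q\ge(B+1)L$. Since $\frac pq\Z+\Z=\frac1q\Z$, we have
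\[
R+L\Z\;\supseteq\; t+L\left(\frac pq\Z+\Z\right)\;=\;t+\frac Lq\Z .
\]
Hence $R+L\Z$ has at least $B+1$ points in $[x,x+1]$. One of them, say $y$, is not in $F$. Choose $k\in L\Z$ with $y+k\in R$. Then
\[
F+k+pL\Z\subseteq F+L\Z\subseteq S
\qquad\text{and}\qquad
y+k+pL\Z\subseteq R\subseteq S .
\]
Thus $\bigl((F\cup\{y\})+k,\;pL\bigr)$ is a periodic cluster with one more point, contrary to maximality. So every rational step has denominator less than $(B+1)L$.
\end{proof}

\section{The clustering of the trace set}
\label{clustering}

\subsection{$\Tr(\Gamma)$ has the B-C property exactly when $\Gamma$ is arithmetic}
\label{SS:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $\Tr(\Gamma)$ has the B-C property. We may assume that $\Gamma$ is normalized. By Propositions \ref{P:integer} and \ref{P:modular} below, a conjugate of $\Gamma$ is commensurable with $PSL(2,\Z)$. So $\Gamma$ is arithmetic.

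The converse is a case of the theorem of \cite{LS}; we include the short argument. By (F1) we may assume that $\Gamma$ is commensurable with $PSL(2,\Z)$. The two groups then have the same parabolic fixed points, so $\Gamma$ preserves $\Q\cup\{\infty\}$. A M\"obius transformation is determined by the images of $0$, $1$ and $\infty$, so each $A\in\G$ is a real multiple $\lambda A'$ of an integer matrix $A'$. All traces in the coset $A\,(\G\cap SL(2,\Z))$ then lie in $\lambda\Z$. There are finitely many cosets. Hence $S(\Gamma)$ lies in a finite union of sets $\lambda\Z$, and has the B-C property.
\end{proof}

\begin{proposition}
\label{P:integer}
Let $\Gamma$ be normalized and let $\Tr(\Gamma)$ have the B-C property. Then $c(A)^2\in\Z$ for every $A\in\G$.
\end{proposition}

\begin{proof}
Put $z:=c(A)^2$ and assume $z\ne0$. By \eqref{E:W}, the element $W=AP^{-1}A^{-1}$ of $\G$ has $c(W)=z$ and $c(W^2)=c(W)\,t(W)=2z$. So \eqref{E:c} gives
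\[
c(WP^nW)=2z+nz^2\qquad(n\in\Z).
\]
By \eqref{E:step} and Lemma \ref{L:rational}, $2/z$ is rational. Write $z=p/q$ in lowest terms.

By \eqref{E:W}, the set of lower left entries of $\G$ is closed under squaring. So $z,z^2,z^4,\ldots$ are steps of $S(\Gamma)$, with denominators $q,q^2,q^4,\ldots$ These are bounded by Lemma \ref{L:denominators}, whence $q=1$.
\end{proof}

\begin{proposition}
\label{P:modular}
Let $\Gamma$ be normalized and cofinite, with $c(A)^2\in\Z$ for every $A\in\G$. Then a conjugate of $\Gamma$ is commensurable with $PSL(2,\Z)$.
\end{proposition}

\begin{proof}
\textit{Step 1: the first columns.} Let $V=\G e_1\subseteq\R^2$ be the set of first columns of elements of $\G$. Since $\det(Ae_1,A'e_1)=c(A^{-1}A')$, we have $\det(v,w)^2\in\Z$ for all $v,w\in V$.

As $\Gamma$ does not fix $\infty$, some vector in $V$ has second coordinate $c_0\neq0$. After conjugating by a translation, this vector is $(0,c_0)$. Then $V$ contains
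\begin{equation}\label{E:three}
(1,0),\qquad(0,c_0),\qquad(c_0,c_0),
\end{equation}
the third vector being the image of the second under $P$. Let $z:=c_0^2$, a positive integer, and $N:=2z$. Pairing any $(a,c)\in V$ with the vectors \eqref{E:three} shows that $c^2$, $za^2$ and $z(a-c)^2$ are integers. Therefore $a^2$, $ac$ and $c^2$ lie in $\frac1N\Z$.

\smallskip
\textit{Step 2: an invariant lattice.} Let $\Lambda_0$ be the additive group of symmetric $2\times2$ integer matrices, and let $\Lambda$ be the additive group generated by the matrices
\[
vv^{\top}=\mat{a^2}{ac}{ac}{c^2},\qquad v=(a,c)\in V .
\]
The vectors \eqref{E:three} contribute $\mat1000$, $\mat000z$ and $\mat zzzz$, so $\Lambda$ contains $z\Lambda_0$. Together with Step 1 this gives
\begin{equation}\label{E:sandwich}
N\Lambda_0\subseteq\Lambda\subseteq N^{-1}\Lambda_0 .
\end{equation}
In particular $\Lambda$ is a lattice in the space of real symmetric matrices. The group $PSL(2,\R)$ acts on this space by $X\mapsto gXg^{\top}$, continuously and faithfully. The stabilizer $\Delta$ of $\Lambda$ is discrete, because an element of $\Delta$ close enough to the identity must fix a basis of $\Lambda$.

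\smallskip
\textit{Step 3: two subgroups of $\Delta$.} The group $\Gamma$ permutes the generators $vv^\top$, so $\Gamma\subseteq\Delta$. Let $H\subseteq PSL(2,\Z)$ be the principal congruence subgroup of level $N^2$. If $g\in SL(2,\Z)$ is congruent to the identity modulo $N^2$ and $X\in\Lambda$, then \eqref{E:sandwich} gives $gXg^\top-X\in N\Lambda_0\subseteq\Lambda$. So $H\subseteq\Delta$ as well. Both $\Gamma$ and $H$ are cofinite, so by (F2) both have finite index in $\Delta$. Hence $\Gamma\cap H$ has finite index in $\Gamma$ and in $H$, and thus in $PSL(2,\Z)$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\subsection{Linear growth is enough}
\label{SS:linear}

Lemma \ref{L:denominators} is the only place where we used more than linear growth. Replacing it gives a short proof of the following result.

\begin{theorem}[Hao \cite{H2}]
\label{T:linear}
A cofinite Fuchsian group $\Gamma$ containing a parabolic element is arithmetic if $\Tr(\Gamma)$ has linear growth.
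\end{theorem}

As in \cite{H2}, we estimate the density of a union of progressions with the help of primes. We need only Dirichlet's theorem: for coprime integers $r$ and $s\ne0$, the sum of $1/\ell$ over the primes $\ell\in r+s\Z$ diverges (\cite{Se}, Chapter VI).

\begin{lemma}
\label{L:gcd}
In the situation of Lemma \ref{L:rational}, write $\alpha\Z+\beta\Z=\delta\Z$ with $\delta>0$. Then $\delta\ge2/K$, where $K$ is the constant in \eqref{E:LG}.
\end{lemma}

\begin{proof}
We have $\alpha=\delta r$ and $\beta=\delta s$ with $r,s$ coprime integers. For each prime $\ell\in r+s\Z$ the number $\delta\ell$ is a step of $S$, so $S':=\{\lfloor y/\delta\rfloor\mid y\in S\}$ contains a residue class modulo $\ell$. By the Chinese remainder theorem, the union of finitely many of these classes has density $1-\prod(1-1/\ell)$ in $\Z$. By Dirichlet's theorem this can be made arbitrarily close to $1$, so $S'$ has density $1$. But for large $Y$ the set $S'$ has at most $K\delta(Y+1)$ points in $[-Y,Y]$. Hence $K\delta\ge2$.
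\end{proof}

\begin{proof}[Proof of Theorem \ref{T:linear}]
Normalize $\Gamma$, and let $A\in\G$ with $z:=c(A)^2\ne0$. As in Proposition \ref{P:integer}, Lemma \ref{L:rational} shows that $z=p/q$ with coprime positive integers $p,q$. By Proposition \ref{P:modular} it suffices to prove $q=1$. After conjugating by a translation, $A$ has upper left entry $0$, and then $W=AP^{-1}A^{-1}=\mat10z1$.

The bottom row of $G_k:=(WP)^k$ is $(c,d)=q^{-k}(x_k,y_k)$, where $(x_0,y_0)=(0,1)$ and
\[
x_{k+1}=qx_k+py_k,\qquad y_{k+1}=x_{k+1}+qy_k .
\]
If $y_k$ is coprime to $qx_k$, then $x_{k+1}$ is coprime to $qy_k$, and so $y_{k+1}$ is coprime to $qx_{k+1}$. By induction $x_k$ and $y_k$ are coprime, that is, $c\Z+d\Z=q^{-k}\Z$.

Let $k\ge1$, so that $c>0$. By \eqref{E:c} we have $c(G_kP^nW)=\alpha+n\beta$ with $\alpha=c+dz$ and $\beta=cz$. The group $\alpha\Z+\beta\Z$ contains $pq\beta=p^2c$ and $pq\alpha-q^2\beta=p^2d$, so it contains $p^2q^{-k}$. By \eqref{E:step} and Lemma \ref{L:gcd}, applied to $S(\Gamma)$, we get $p^2q^{-k}\ge2/K$ for every $k\ge1$. Hence $q=1$.
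\end{proof}

\end{document}
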